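# The Cost of Linearity in Network Function Computation and Its Consequences for Distributed Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much rate is lost by linear network coding when a single sink node computes a linear function with $l$ outputs. Time-sharing among codes for the sum function shows that the loss is at most a factor of $l$. We prove that this factor is tight up to a polylogarithmic term, over every finite field and for every number of link errors. This holds already in three-layer networks whose sink demands $l$ disjoint sums. The nonlinear code only adds integers modulo a power of the characteristic. The converse holds for all block lengths and also covers codes that are linear only over the prime field. A loss of $l^{1-\varepsilon}$ occurs in networks of size polynomial in $l$. We also show that in distributed linearly separable computation, at a given computation cost, linear schemes can need unboundedly more communication than nonlinear ones, even when their data assignment is optimized.

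**Index Terms.** Network function computation, nonlinear network coding, three-layer networks, error correction, linearly separable computation

## I. Introduction

Linear network codes achieve the capacity of every single-source multicast network [1]. They do not suffice when different sink nodes have different demands [2], and the loss can then be polynomial in the size of the network [3], [4]. These separations rely on having many sinks, each with its own partial information.

In network function computation [5] there is only one sink, which must evaluate a function of the source messages. For a linear target function $f(\mathbf x)=\mathbf x\cdot T$ with $T\in\mathbb F_q^{s\times l}$, linear codes are the natural candidates. They are optimal for $l\in\{1,s\}$, while for other values of $l$ the cut-set condition need not guarantee a linear solution [6]. Wei, Xu and Ge [7], [8] studied this problem in the presence of link errors. In [8] they constructed linear codes meeting a Singleton-like bound for the sum function and the identity function. For general $T$ they computed the $l$ outputs one after another, which is within a factor of $l$ of the capacity. They left the case $2\le l\le s-1$ open, in particular for three-layer networks. The upper bounds were later refined in [9].

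Three-layer networks model gradient coding [10] and distributed linearly separable computation [11], [12]. Guang, Sun and Zhang [13] determined their capacity for three sources and at most three middle nodes. Xu and Ge [14] gave a variational description of their linear computing capacity, and found optimal linear codes for several cyclic networks. To our knowledge, no three-layer network was known in which a nonlinear code computes a linear function at a higher rate than all linear codes.

In this paper we show that such networks exist, and that the gain is nearly as large as the time-sharing bound of [8] permits. The results are the following.

1. In Section III we construct three-layer networks in which $l$ disjoint sums over a field of characteristic $p$ are computed by adding integers modulo $p^{m+1}$. In Section IV we bound the rate of every linear code for these networks.

2. In Section V we deduce that the largest ratio between the computing capacity and the linear computing capacity lies between $l/(\log l)^{O(1)}$ and $l$. This holds over every finite field and for every number of link errors. A ratio of $l^{1-\varepsilon}$ is reached by networks of size polynomial in $l$.

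3. In Section VI we let the linear scheme choose its own data assignment. For every $K$ we give a linear task that a nonlinear scheme solves with two symbols per worker. Every linear scheme with the same computation cost needs more than $K$ symbols per worker, even if it has $K$ times as many workers.

Gains over linear codes are known in a different single-receiver model, where each encoder observes prescribed linear combinations of the data; see Con and Tamo [15] and Sun [16]. Those gains occur for a demand of dimension one, where the network model allows none.

Our converse builds on tools from complexity theory. Lemma II.3 is a variant of Razborov's rank method [17], which was applied to span programs in [18] and to multi-linear secret sharing in [19]. Lemma IV.1 is a form of a degree bound of Beame and Riis [20]. Lemma IV.3 follows the lifting technique that Pitassi and Robere [21] used to separate monotone span programs over different fields, with the equality gadget of [22]. We prove these lemmas in the form we need.

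Span program lower bounds rest on a privacy requirement, and a network code has no such requirement. The main new step, Proposition IV.1, replaces privacy by the competition of $l$ sums for the same links. Its masking argument is modeled on private information retrieval [23].

## II. Preliminary

### A. Three-layer networks and computing capacity

Write $[h]=\{1,\dots,h\}$. Let $\mathbb 1\{\cdot\}$ be the indicator of a statement, and let $\mathbf e_t$ be the $t$-th unit vector. Throughout, $p$ is the characteristic of $\mathbb F_q$.

A *three-layer network* $\mathcal N$ has a set $S$ of $s$ source nodes, a set $J$ of $N$ middle nodes, and a sink. Each source $\sigma$ has one link to each node of a nonempty set $\Gamma(\sigma)\subseteq J$, and each middle node has one link to the sink. Put $Z_j=\{\sigma : j\in\Gamma(\sigma)\}$. The *target* is a matrix $T\in\mathbb F_q^{s\times l}$ with nonzero rows $T_\sigma$.

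In a $(k,n)$ *network code*, the source $\sigma$ holds $\mathbf x_\sigma\in\mathbb F_q^k$. Every link carries an element of $\mathbb F_q^n$, which is a function of what its tail holds or receives. The sink must output
$$\sum_{\sigma\in S}T_\sigma\otimes\mathbf x_\sigma\in\mathbb F_q^l\otimes\mathbb F_q^k .$$
The code *tolerates $\tau$ errors* if the output is correct whenever the contents of at most $\tau$ links are altered. The *computing capacity* $C(\mathcal N,T,\tau)$ is the supremum of $k/n$ over such codes.

We call a code *linear* if all its encoding maps are $\mathbb F_p$-linear. This includes all scalar and vector linear codes over $\mathbb F_q$ and its extensions. The supremum of $k/n$ over linear codes that tolerate $\tau$ errors is denoted by $C_{\rm lin}(\mathcal N,T,\tau)$. The same definitions apply to any directed acyclic network with one sink.

**Lemma II.1** ([8, Lemma II.1 and Section VI]). *Let $\mathcal N$ be a directed acyclic network, and let $c^*$ be the least size of a cut separating some source from the sink. If $c^*>2\tau$, then*
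$$\frac{c^*-2\tau}{l}\le C_{\rm lin}(\mathcal N,T,\tau)\le C(\mathcal N,T,\tau)\le c^*-2\tau .$$

The lower bound is stated in [8] for large $q$. It holds for every $q$, since a linear code over an extension field is a vector linear code over $\mathbb F_q$ of the same rate.

All targets constructed below have entries in $\mathbb F_p$, and for such targets the two capacities are the same over $\mathbb F_{p^a}$ as over $\mathbb F_p$. Indeed, a $(k,n)$ code over $\mathbb F_{p^a}$ is an $(ak,an)$ code over $\mathbb F_p$. Conversely, $a$ parallel copies of a $(k,n)$ code over $\mathbb F_p$ form a $(k,n)$ code over $\mathbb F_{p^a}$. We therefore take $q=p$ in all proofs.

### B. A rank bound for linear codes

A *$k$-cover* of $(\mathcal N,T)$ is a family of subspaces $W_j\subseteq\mathbb F_p^l\otimes\mathbb F_p^k$, $j\in J$, such that
$$T_\sigma\otimes\mathbb F_p^k\subseteq\sum_{j\in\Gamma(\sigma)}W_j\qquad\text{for all }\sigma\in S. \tag{1}$$

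**Lemma II.2.** *Suppose that each middle node $j$ sends $n$ symbols which are linear in $(\mathbf x_\sigma)_{\sigma\in Z_j}$, and that these symbols determine the target. Then there is a $k$-cover with $\dim W_j\le n$ for all $j$.*

*Proof.* The target vanishes on the kernel of the global encoding map, so the decoder can be taken to be linear. Write its output as $\sum_jD_j(\mathbf y_j)$, where $\mathbf y_j$ is the message of node $j$ and $D_j$ is linear. Let $W_j$ be the image of $D_j$. If only the source $\sigma$ has a nonzero message, then $\mathbf y_j=\mathbf 0$ for $j\notin\Gamma(\sigma)$ and the output is $T_\sigma\otimes\mathbf x_\sigma$. This gives (1). ∎

A *test* for $(\mathcal N,T)$ is a finite family of pairs $(\sigma,\mathbf v)$, where $\sigma\in S$ and the vectors $\mathbf v$, not all zero, lie in some $\mathbb F_p$-vector space. A source may occur in several pairs. With spans taken over the pairs of the test, define
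$$R=\dim\operatorname{span}\{T_\sigma\otimes\mathbf v\},\qquad E_j=\operatorname{span}\{\mathbf v:\sigma\in Z_j\},\qquad \rho=\max_{j\in J}\dim E_j .$$
The *value* of the test is $\delta=N\rho/R$.

For a positive integer $L$, let $\mathcal N^{(L)}$ be the network obtained by replacing each middle node with $L$ copies, each linked to the same sources as the original.

**Lemma II.3.** *If $(\mathcal N,T)$ has a test of value $\delta$, then every $k$-cover satisfies $\sum_j\dim W_j\ge kN/\delta$. Consequently, $C_{\rm lin}(\mathcal N^{(L)},T,0)\le L\delta$.*

*Proof.* For each pair of the test, (1) gives
$$T_\sigma\otimes\mathbb F_p^k\otimes\mathbf v\subseteq\sum_{j\in\Gamma(\sigma)}W_j\otimes\mathbf v\subseteq\sum_{j\in J}W_j\otimes E_j .$$
The spaces on the left together span a space of dimension $kR$. Hence $kR\le\rho\sum_j\dim W_j$, which is the first claim.

Given a linear $(k,n)$ code for $\mathcal N^{(L)}$, apply Lemma II.2 and add up the subspaces of the $L$ copies of each node. The result is a $k$-cover of $(\mathcal N,T)$ with $\dim W_j\le Ln$. Thus $NLn\ge kN/\delta$. ∎

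## III. Computing Disjoint Sums by Nonlinear Codes

We say that $(\mathcal N,T)$ *has level $m$* if there are integer vectors $\mathbf c_j\in\mathbb Z^l$, $j\in J$, such that
$$\sum_{j\in\Gamma(\sigma)}\mathbf c_j\equiv p^m\,T_\sigma \pmod{p^{m+1}}\qquad\text{for all }\sigma\in S. \tag{2}$$
The right side does not depend on the integers chosen to represent the entries of $T_\sigma$.

**Lemma III.1.** *If $(\mathcal N,T)$ has level $m$ and $L>2\tau$, then*
$$C(\mathcal N^{(L)},T,\tau)\ge\frac{L-2\tau}{m+1}.$$

*Proof.* Put $Q=p^{m+1}$, choose $\nu\ge1$ with $p^\nu\ge L$, and let $k=\nu(L-2\tau)$. Take an $[L,L-2\tau]$ Reed–Solomon code over $\mathbb F_{p^\nu}$. Over $\mathbb F_p$, its generator matrix has $k$ rows and $L$ blocks of $\nu$ columns. Lift the entries to $\mathbb Z_Q$ in any way. Any $L-2\tau$ blocks form a square matrix that is invertible modulo $p$, and hence modulo $Q$. So the lifted matrix encodes $\mathbb Z_Q^k$ with block distance at least $2\tau+1$.

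The source $\sigma$ reads its message as a vector $\tilde{\mathbf x}_\sigma\in\{0,\dots,p-1\}^k\subseteq\mathbb Z_Q^k$ and encodes it. It sends the $i$-th block to the $i$-th copy of each $j\in\Gamma(\sigma)$. Each middle node forwards the sum of its inputs in $\mathbb Z_Q^\nu$. Every link thus carries $n=\nu(m+1)$ symbols of $\mathbb F_p$.

Without errors, the $L$ copies of $j$ deliver the codeword of $\mathbf y_j=\sum_{\sigma\in Z_j}\tilde{\mathbf x}_\sigma$. An erroneous link changes at most one block received by the sink, so the sink recovers every $\mathbf y_j$. By (2),
$$\sum_{j\in J}\mathbf c_j\otimes\mathbf y_j\equiv p^m\sum_{\sigma\in S}T_\sigma\otimes\tilde{\mathbf x}_\sigma\pmod{p^{m+1}}.$$
Dividing by $p^m$ gives the target. ∎

We now define our networks. Let $r\ge2$ and $m,l\ge1$, and put $G=\mathbb Z_{p^{m+1}}^{\,l}$. The pair $\mathcal H(r,m,l)$ consists of the following network and target.

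- The middle nodes are the pairs $(a,\mathbf c)\in[r]\times G$.
- The sources are the tuples $\sigma=(\mathbf c_1,\dots,\mathbf c_r)\in G^r$ with $\mathbf c_1+\dots+\mathbf c_r=p^m\mathbf e_t$ for some $t\in[l]$. This $t$ is unique, and we call it the *group* of $\sigma$.
- Such a source has $\Gamma(\sigma)=\{(a,\mathbf c_a):a\in[r]\}$ and $T_\sigma=\mathbf e_t$.

Thus the sink demands the sum of the messages in each of the $l$ groups. Assigning to the node $(a,\mathbf c)$ an integer lift of $\mathbf c$ shows that $\mathcal H(r,m,l)$ has level $m$.

**Example III.1.** Let $p=2$, and consider $\mathcal H(4,1,l)$. Each source holds one bit and is seen by four middle nodes. Each middle node reports the number of ones it sees, modulo $4$. This computes all $l$ parities at rate $1/2$, for every $l$. By Example IV.1 below, every linear code has rate $O(l^{-1/4})$.

## IV. An Upper Bound on the Rate of Linear Codes

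We construct a test of small value for $\mathcal H(r,m,l)$ in three steps. We first find a system of integer equations whose sum is the false statement $p^m=0$, but which appears solvable to low-degree polynomials over $\mathbb F_p$. We then turn it into a matrix of high rank with many submatrices of low rank. Finally, we place copies of this matrix in the network.

### A. Designs

An *$(r,b,m,d)$-design* consists of a function $\mu:\{0,1\}^b\to\mathbb F_p$ and $r$ affine forms
$$g_a(\mathbf z)=g_{a,0}+\sum_{i\in S_a}g_{a,i}z_i,\qquad a\in[r].$$
Here $S_a\subseteq[b]$, $1\le|S_a|\le3$, $g_{a,0}\in\mathbb Z$, and $g_{a,i}=\pm1$ for $i\in S_a$. We require the following properties.

- **(P1)** $g_1+\dots+g_r=p^m$ as polynomials over $\mathbb Z$.
- **(P2)** $\sum_{\mathbf z}\mu(\mathbf z)=1$.
- **(P3)** If $\eta\in\{0,1\}^{S_a}$ and the integer $g_a(\eta)$ is nonzero, then $\sum_{\mathbf z:\,\mathbf z_{S_a}=\eta}\mu(\mathbf z)\phi(\mathbf z)=0$ for every polynomial $\phi$ over $\mathbb F_p$ of degree less than $d$.

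Our designs come from graphs $B_m=(V_m,F_m)$ whose vertices carry signs $\epsilon_v=\pm1$. The graph $B_0$ is one vertex of sign $+1$. To obtain $B_{m+1}$, replace each $v\in V_m$ by vertices $v_0,\dots,v_p$ of sign $\epsilon_v$ and a vertex $v_*$ of sign $-\epsilon_v$. The edges of $B_{m+1}$ are $v_iv_*$ for $v\in V_m$ and $u_iv_i$ for $uv\in F_m$, where $0\le i\le p$. By induction, every edge joins vertices of opposite signs, and
$$\sum_{v\in V_m}\epsilon_v=p^m,\qquad |V_m|=(p+2)^m,\qquad |F_m|\le(p+1)(p+2)^m. \tag{3}$$

We describe a matching, not necessarily perfect, by the indicators $z_f$ of its edges. Then $y_v=1-\sum_{f\ni v}z_f$ is the indicator that $v$ is uncovered.

**Lemma IV.1** (cf. [20]). *Let $\phi_v$, $v\in V_m$, be polynomials over $\mathbb F_p$ in the variables $z_f$, of degree at most $D-1$. If $\sum_v\phi_vy_v=1$ on all matchings of $B_m$, then $D\ge2^m$.*

*Proof.* For $m=0$ the claim holds because the only polynomial is nonzero. Suppose that such an identity holds for $B_{m+1}$. We derive one for $B_m$ with $\lfloor D/2\rfloor$ in place of $D$, which completes the induction.

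Given a matching $M$ of $B_m$ and a labeling $\lambda:V_m\cup F_m\to\{0,\dots,p\}$, define a matching $M^\lambda$ of $B_{m+1}$ as follows.

- For $f=uv\in M$, take the edges $u_iv_i$ for $i\ne\lambda(f)$, and the edges $u_iu_*$ and $v_iv_*$ for $i=\lambda(f)$.
- For each vertex $v$ uncovered by $M$, take the edge $v_{\lambda(v)}v_*$.

For $o\in V_m\cup F_m$, put $w_o=y_o(M)$ if $o$ is a vertex and $w_o=z_o(M)$ if $o$ is an edge. Let $\chi_{o,i}=w_o\mathbb 1\{\lambda(o)\ne i\}$. At the matching $M^\lambda$ we have
$$z_{u_iv_i}=\chi_{uv,i},\qquad z_{v_iv_*}=1-\chi_{v,i}-\sum_{f\ni v}\chi_{f,i},\qquad y_{v_i}=\chi_{v,i},\qquad y_{v_*}=0 .$$
Substituting these expressions writes $1$ as a linear combination of products of at most $D$ factors $\chi_{o,i}$. The coefficients do not depend on $M$ or $\lambda$, and every product has a factor in which $o$ is a vertex.

Now sum this identity over all $\lambda$. The number of labelings is a power of $p+1$, so the constant $1$ sums to $1$ in $\mathbb F_p$. If some $o$ occurs in exactly one factor $\chi_{o,i}$ of a product, that product sums to $0$, because exactly $p$ labels differ from $i$.

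Each remaining product involves at most $\lfloor D/2\rfloor$ distinct elements $o$, at least one of which is a vertex. Since $w_o^2=w_o$, its sum is a constant independent of $M$ times the product of the corresponding $w_o$. Each $w_o$ has degree at most one in the variables $z_f$, so this is the required identity for $B_m$. ∎

**Lemma IV.2.** *For every $m\ge1$ there is an $(r,b,m,2^m-1)$-design with $r,b\le3(p+2)^{m+1}$. For $m=1$ it has $r=3p+4$.*

*Proof.* Let $d=2^m-1$, and consider $\mathbb F_p$-valued functions on the matchings of $B_m$. By Lemma IV.1, the constant $1$ is not in the span of the functions $\phi y_v$ with $\deg\phi<d$. Hence there is a function $\mu$ on the matchings such that
$$\sum_M\mu(M)=1,\qquad \sum_M\mu(M)\phi(M)y_v(M)=0\quad\text{for all }v\text{ and all }\phi\text{ with }\deg\phi<d. \tag{4}$$

The variables of the design are the $z_f$, together with variables $y_{v,1},\dots,y_{v,\Delta}$ for each vertex $v$, where $f_1,\dots,f_\Delta$ are the edges at $v$. Note that $\Delta\ge1$. With $y_{v,0}$ standing for the constant $1$, the forms attached to $v$ are
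$$\epsilon_v(y_{v,i-1}-z_{f_i}-y_{v,i})\quad(1\le i\le\Delta)\qquad\text{and}\qquad\epsilon_v\,y_{v,\Delta}.$$
Thus $b=3|F_m|$ and $r=2|F_m|+|V_m|$, and the stated sizes follow from (3) and $|F_1|=p+1$. The forms attached to $v$ add up to $\epsilon_v(1-\sum_{f\ni v}z_f)$. Since every edge joins opposite signs, all the forms add up to $\sum_v\epsilon_v=p^m$. This is (P1).

Identify each matching with the Boolean assignment in which $y_{v,i}=1-z_{f_1}-\dots-z_{f_i}$, and set $\mu=0$ on all other assignments. Then (P2) holds. The forms of the first kind vanish on the support of $\mu$, so (P3) is trivial for them. On this support every variable is an affine function of the $z_f$, and $y_{v,\Delta}=y_v$. So (P3) for the forms of the second kind follows from (4). ∎

### B. From designs to matrices

Fix an $(r,b,m,d)$-design and an integer $h\ge2$. For $\alpha,\beta\in[h]^b$, let $\mathbf z(\alpha,\beta)\in\{0,1\}^b$ have entries $\mathbb 1\{\alpha_i=\beta_i\}$. Define an $h^b\times h^b$ matrix over $\mathbb F_p$ by
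$$A(\alpha,\beta)=(-1)^{|\{i:\,\alpha_i\ne\beta_i\}|}\,\mu(\mathbf z(\alpha,\beta)).$$

Let $a\in[r]$ and $\xi\in[h]^{S_a}$. For a given $\beta$, the integer $g_a(\mathbf z(\alpha,\beta))$ is the same for all $\alpha$ with $\alpha_{S_a}=\xi$. We say that $\beta$ *satisfies* $(a,\xi)$ if this integer is zero. Let $A_{a,\xi}$ be the submatrix of $A$ formed by the rows $\alpha$ with $\alpha_{S_a}=\xi$ and the columns $\beta$ that do not satisfy $(a,\xi)$.

**Lemma IV.3** (cf. [21], [22]). *We have $\operatorname{Rank}(A)\ge(h-1)^b$ and $\operatorname{Rank}(A_{a,\xi})\le b^d\,h^{b-|S_a|-d}$.*

*Proof.* Let $I$ and $P$ be the identity matrix and the all-one matrix of order $h$. Comparing entries shows that
$$A=\sum_{\mathbf z}\mu(\mathbf z)\bigotimes_{i=1}^b\bigl(I+(z_i-1)P\bigr).$$
By (P2), $A$ acts as the identity on $(\ker P)^{\otimes b}$, which has dimension $(h-1)^b$.

Group the columns of $A_{a,\xi}$ according to $\beta_{S_a}$. Within one group, the pattern $\eta=\mathbf z(\alpha,\beta)_{S_a}$ is fixed and $g_a(\eta)\ne0$. Up to sign, the corresponding block equals
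$$\sum_{\mathbf z:\,\mathbf z_{S_a}=\eta}\mu(\mathbf z)\bigotimes_{i\notin S_a}\bigl(I+(z_i-1)P\bigr)=\sum_{U\subseteq[b]\setminus S_a}\Bigl(\sum_{\mathbf z:\,\mathbf z_{S_a}=\eta}\mu(\mathbf z)\prod_{i\in U}(z_i-1)\Bigr)P_U,$$
where $P_U$ has the factor $P$ at the positions in $U$ and the factor $I$ elsewhere.

By (P3), the terms with $|U|<d$ vanish. A column of $P_U$, viewed as a function of $(\alpha_i)_{i\notin S_a}$, does not depend on the coordinates in $U$. Hence every column of $A_{a,\xi}$ is a sum of functions, each of which is independent of some $d$ of these coordinates. All such functions together span a space of dimension at most $b^dh^{b-|S_a|-d}$. ∎

### C. From matrices to tests

The test below uses $A$ as follows. At a given middle node, the columns that do not satisfy its form contribute little, by Lemma IV.3. The remaining columns contribute vectors that are shared by all $l$ groups, so they are counted once in $\rho$ but $l$ times in $R$.

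**Proposition IV.1.** *Suppose that an $(r,b,m,d)$-design exists, and let $h\ge2b$. Then for every $l$, the pair $\mathcal H(r,m,l)$ has a test of value*
$$\delta\le2r\left(\frac{h^3}{l}+\Bigl(\frac bh\Bigr)^{d}\right).$$

*Proof.* Let $\mathcal U=G^{[b]\times[h]}$. For $a\in[r]$ and $\xi\in[h]^{S_a}$, define a homomorphism $\Lambda_{a,\xi}:\mathcal U\to G$ by
$$\Lambda_{a,\xi}(\mathbf u)=\sum_{i\in S_a}g_{a,i}\,\mathbf u_{i,\xi_i}.$$
It is surjective, since $S_a$ is nonempty and $g_{a,i}=\pm1$.

For $t\in[l]$, $\mathbf u\in\mathcal U$ and $\alpha\in[h]^b$, put
$$\mathbf c_a=g_{a,0}\,\mathbf e_t+\Lambda_{a,\alpha_{S_a}}(\mathbf u),\qquad a\in[r]. \tag{5}$$
By (P1), $\sum_a\mathbf c_a=p^m\mathbf e_t$. So $\sigma(t,\mathbf u,\alpha)=(\mathbf c_1,\dots,\mathbf c_r)$ is a source of group $t$.

For $\beta\in[h]^b$, let $\kappa_\beta(t,\mathbf u)\in\mathcal U$ be obtained from $\mathbf u$ by subtracting $\mathbf e_t$ from the entries $\mathbf u_{i,\beta_i}$, $i\in[b]$. Then (5) can be rewritten as
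$$\mathbf c_a=g_a(\mathbf z(\alpha,\beta))\,\mathbf e_t+\Lambda_{a,\alpha_{S_a}}\bigl(\kappa_\beta(t,\mathbf u)\bigr). \tag{6}$$

Take an $\mathbb F_p$-vector space with basis $\{\mathbf b_{\beta,\kappa}:\beta\in[h]^b,\ \kappa\in\mathcal U\}$, and put
$$\mathbf v(t,\mathbf u,\alpha)=\sum_{\beta\in[h]^b}A(\alpha,\beta)\,\mathbf b_{\beta,\kappa_\beta(t,\mathbf u)}. \tag{7}$$
The test consists of all pairs $\bigl(\sigma(t,\mathbf u,\alpha),\mathbf v(t,\mathbf u,\alpha)\bigr)$.

We first compute $R$. For fixed $t$ and $\beta$, the map $\mathbf u\mapsto\kappa_\beta(t,\mathbf u)$ is a bijection. Hence the tensors $\mathbf e_t\otimes\mathbf b_{\beta,\kappa_\beta(t,\mathbf u)}$ are distinct basis vectors for distinct triples $(t,\mathbf u,\beta)$. Each pair $(t,\mathbf u)$ therefore contributes an independent copy of the row space of $A$. Since $(1-1/h)^b\ge1-b/h\ge1/2$, Lemma IV.3 gives
$$R=l\,|\mathcal U|\operatorname{Rank}(A)\ge\tfrac12\,l\,|\mathcal U|\,h^b. \tag{8}$$

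Next we bound $\rho$. Fix a middle node $(a,\mathbf c)$ and $\xi\in[h]^{S_a}$. Consider the triples $(t,\mathbf u,\alpha)$ with $\alpha_{S_a}=\xi$ and $\mathbf c_a=\mathbf c$. Split each vector (7) as $\mathbf v'+\mathbf v''$, where $\mathbf v'$ collects the terms whose $\beta$ satisfies $(a,\xi)$.

1. If $\beta$ satisfies $(a,\xi)$, then (6) gives $\Lambda_{a,\xi}(\kappa_\beta(t,\mathbf u))=\mathbf c$, whatever $t$ is. So all the vectors $\mathbf v'$ lie in the span of the $\mathbf b_{\beta,\kappa}$ with $\Lambda_{a,\xi}(\kappa)=\mathbf c$. This span has dimension $h^b|\mathcal U|/|G|$.

2. By (5), exactly $l|\mathcal U|/|G|$ pairs $(t,\mathbf u)$ give $\mathbf c_a=\mathbf c$. For each of them, the vectors $\mathbf v''$ span a space of dimension $\operatorname{Rank}(A_{a,\xi})$ as $\alpha$ varies.

Adding these bounds over the $h^{|S_a|}\le h^3$ choices of $\xi$ and using Lemma IV.3, we obtain
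$$\rho\le\frac{|\mathcal U|\,h^b}{|G|}\left(h^3+l\Bigl(\frac bh\Bigr)^d\right). \tag{9}$$
Since $N=r|G|$, the claim follows from (8) and (9). ∎

**Example IV.1.** For $p=2$, take $g_a=1-z_a$ for $a=1,2,3$, and $g_4=z_1+z_2+z_3-1$. Let $\mu$ be the indicator of the three unit vectors. The four forms add up to $2$, and $\mu$ has total mass $3=1$ in $\mathbb F_2$. The form $g_4$ vanishes on the support of $\mu$, and each other form is nonzero at exactly two points of the support. So this is a $(4,3,1,1)$-design. For $l=h^4$ with $h\ge6$, Proposition IV.1 and Lemma II.3 show that every linear code for $\mathcal H(4,1,l)$ has rate at most $32\,l^{-1/4}$.

## V. The Gap Between Computing Capacity and Linear Computing Capacity

By Lemma II.1, every network with $c^*>2\tau$ satisfies $C(\mathcal N,T,\tau)\le l\cdot C_{\rm lin}(\mathcal N,T,\tau)$. Our main theorem shows that the factor $l$ is nearly attained. This remains true if the linear code is not required to correct any errors.

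**Theorem V.1.** *For every prime $p$ there is a constant $c_p>0$ with the following property. For all $l\ge2$ and $\tau\ge0$, there are a three-layer network $\mathcal N$ and a target $T$ consisting of $l$ disjoint sums such that, over every finite field of characteristic $p$,*
$$\frac{c_p\,l}{(\log_2 l)^{\,1+4\log_2(p+2)}}\le\frac{C(\mathcal N,T,\tau)}{C_{\rm lin}(\mathcal N,T,0)}\le\frac{C(\mathcal N,T,\tau)}{C_{\rm lin}(\mathcal N,T,\tau)}\le l .$$

*Proof.* Suppose that $(\mathcal N_0,T)$ has level $m$ and a test of value $\delta$, and let $\mathcal N=\mathcal N_0^{(4\tau+1)}$. This network has $c^*>2\tau$, so the last inequality holds by Lemma II.1. The middle inequality is immediate. Lemmas II.3 and III.1 give
$$\frac{C(\mathcal N,T,\tau)}{C_{\rm lin}(\mathcal N,T,0)}\ge\frac{2\tau+1}{(m+1)(4\tau+1)\delta}\ge\frac1{2(m+1)\delta}. \tag{10}$$

Let $m$ be the least integer with $2^m-1\ge\log_2l$. Then $m\ge1$ and $m+1\le2^m\le4\log_2l$. Take the design of Lemma IV.2, and let $(\mathcal N_0,T)=\mathcal H(r,m,l)$. With $h=2b$ we have $(b/h)^d\le1/l$, so Proposition IV.1 gives a test of value
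$$\delta\le\frac{18\,rb^3}{l}\le\frac{1458\,(p+2)^{4m+4}}{l}\le\frac{1458\,(p+2)^4\,(4\log_2l)^{4\log_2(p+2)}}{l}. \tag{11}$$
Substituting (11) into (10) proves the first inequality. ∎

These networks have size exponential in $l$. Taking products gives networks of polynomial size with almost the same gap.

**Theorem V.2.** *For every prime $p$ and every $\varepsilon>0$ there is a constant $c$ with the following property. For infinitely many $l$ and all $\tau\ge0$, there are a three-layer network $\mathcal N$ with at most $(4\tau+1)l^{c}$ nodes and a target $T$ consisting of $l$ disjoint sums such that, over every finite field of characteristic $p$,*
$$C(\mathcal N,T,\tau)\ge l^{1-\varepsilon}\,C_{\rm lin}(\mathcal N,T,0).$$

*Proof.* By (11), we can fix $l_0\ge2$ and a pair $\mathcal H(r,m,l_0)$ with a test of value $\delta\le l_0^{-1+\varepsilon/2}$. Let $S$ and $J$ be its sets of sources and middle nodes. Define its $\nu$-th power to have sources $S^\nu$ and middle nodes $J^\nu$, with
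$$\Gamma(\sigma_1,\dots,\sigma_\nu)=\Gamma(\sigma_1)\times\dots\times\Gamma(\sigma_\nu),\qquad T_{(\sigma_1,\dots,\sigma_\nu)}=T_{\sigma_1}\otimes\dots\otimes T_{\sigma_\nu}.$$
This target consists of $l=l_0^\nu$ disjoint sums.

By (2), $\sum_{j\in\Gamma(\sigma)}\mathbf c_j=p^m\tilde T_\sigma$ for an integer vector $\tilde T_\sigma\equiv T_\sigma\pmod p$. Assign the vector $\mathbf c_{j_1}\otimes\dots\otimes\mathbf c_{j_\nu}$ to the node $(j_1,\dots,j_\nu)$. Over $\Gamma(\sigma_1,\dots,\sigma_\nu)$, these vectors add up to $p^{\nu m}\tilde T_{\sigma_1}\otimes\dots\otimes\tilde T_{\sigma_\nu}$. So the power has level $\nu m$.

From any $\nu$ pairs $(\sigma_i,\mathbf v_i)$ of the given test, form the pair $\bigl((\sigma_1,\dots,\sigma_\nu),\mathbf v_1\otimes\dots\otimes\mathbf v_\nu\bigr)$. Each span in the definition of this new test is a tensor product of the corresponding spans for the given test. Its parameters are therefore $R^\nu$ and $\rho^\nu$, and its value is $\delta^\nu$.

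Apply (10) with this power as $\mathcal N_0$. The ratio is at least $l^{1-\varepsilon/2}/(2\nu m+2)$, which exceeds $l^{1-\varepsilon}$ for all large $\nu$. The number of nodes is $|S|^\nu+(4\tau+1)|J|^\nu+1$, which has the stated form. ∎

**Remark V.1.** Allowing a small error probability does not help linear codes. Suppose that the kernel of a linear global encoding map contains a vector with nonzero target. For uniform messages, the target is then uniform on at least $p$ values given the received word, so every decoder fails with probability at least $1/2$.

**Remark V.2.** Our networks depend on the characteristic, and the exponent $c$ in Theorem V.2 is large. We do not determine the largest gap as a function of $N$. We also do not know whether the polylogarithmic factor in Theorem V.1 can be removed.

## VI. Applications in Distributed Computing

In distributed linearly separable computation [11], each data subset $\omega$ yields a message $\mathbf x_\omega\in\mathbb F_q^k$, such as a partial gradient. A master node demands $\sum_\omega T_\omega\otimes\mathbf x_\omega$. A *scheme* assigns each $\omega$ to a set $\Gamma'(\omega)$ of workers, and each worker sends $n$ symbols computed from the messages assigned to it. The *communication cost* is $n/k$, and the *computation cost* is the average of $|\Gamma'(\omega)|$. A scheme is *linear* if the maps used by the workers are $\mathbb F_p$-linear.

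A prescribed assignment is a three-layer network. Lemma II.2 places no restriction on the links leaving the sources, so Theorems V.1 and V.2 apply, with $\tau$ counting malicious workers. Those tasks become easy if the data may be reassigned, since one worker could take each group. We now enlarge the task so that reassignment does not help.

**Theorem VI.1.** *Let $r=4$ if $p=2$, and $r=3p+4$ otherwise. For every $K\ge1$, there are a matrix $T'$ over $\mathbb F_p$ and an integer $N'$ such that the following hold over every finite field of characteristic $p$.*

1. *Some scheme for $T'$ has $N'$ workers with equal loads, computation cost $r$ and communication cost $2$.*
2. *Every linear scheme for $T'$ with at most $KN'$ workers and computation cost at most $r$ has communication cost greater than $K$, for any assignment and any block length.*

*Proof.* By Lemma IV.2 and Example IV.1, an $(r,b,1,1)$-design exists for some $b$. Apply Proposition IV.1 with $h=\lceil l^{1/4}\rceil$ and $l$ large. We obtain a pair $\mathcal H=\mathcal H(r,1,l)$ with a test of value
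$$\delta<\frac1{4r(r+1)K^3}. \tag{12}$$
Let $S$, $J$, $N$ and $T$ refer to $\mathcal H$. Let $Y$ be a large integer. The constants in $O(\cdot)$ below depend only on $\mathcal H$ and $K$.

Call the elements of $J\times[Y]$ *cells*, and put $N'=NY$. The data subsets are the pairs $\omega=(\sigma,\mathbf y)\in S\times[Y]^r$. If $\sigma=(\mathbf c_1,\dots,\mathbf c_r)$, we say that $\omega$ *contains* the $r$ cells $((a,\mathbf c_a),y_a)$, and we call $a$ the *type* of such a cell. A data subset is determined by its cells. The row $T'_\omega$ is $T_\sigma$ followed by the indicator vector of the cells of $\omega$. Dependent columns of $T'$ may be deleted without changing the task.

For the first claim, use one worker per cell. It sends the sum modulo $p^2$ of the lifted messages of the data subsets containing that cell. Reducing these sums modulo $p$ gives the outputs indexed by the cells. Adding the sums of the cells $(j,1),\dots,(j,Y)$ for each $j$, and decoding as in Lemma III.1, gives the first $l$ outputs.

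For the second claim, suppose that such a linear scheme has communication cost at most $K$. Lemma II.2 gives a $k$-cover $(W'_w)$ for $T'$, indexed by the workers, with $\dim W'_w\le Kk$. We show that the assignment must resemble the one just described, and then extract a cover of $\mathcal H$.

*Step 1: Almost every data subset has exactly $r$ workers.* For a set $B$ of workers, let $\mathcal D(B)=\{\omega:\Gamma'(\omega)\subseteq B\}$. Projection to the coordinates of the cells of one type turns each row $T'_\omega$ into a unit vector. By (1), it follows that
$$\text{the members of }\mathcal D(B)\text{ contain at most }K|B|\text{ distinct cells of each type.} \tag{13}$$
In particular, $|\mathcal D(B)|\le(K|B|)^r$. There are $O(Y)$ workers, so only $O(Y^{r-1})$ data subsets have fewer than $r$ workers. As the average is at most $r$, only $O(Y^{r-1})$ have more than $r$.

Let $\mathcal D_0$ consist of the data subsets with exactly $r$ workers. For $1\le i\le r$, any $i$ distinct workers are shared by $O(Y^{r-i})$ members of $\mathcal D_0$. Likewise, any $i$ distinct cells lie together in $O(Y^{r-i})$ data subsets.

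*Step 2: A sampling inequality.* For a cell $\theta$ and a worker $w$, let $\deg(\theta,w)$ be the number of members of $\mathcal D_0$ that contain $\theta$ and are assigned to $w$. For $\omega\in\mathcal D_0$ containing $\theta$, put $D(\theta,\omega)=\sum_{w\in\Gamma'(\omega)}\deg(\theta,w)$.

Form $B$ by choosing each worker independently with probability $\pi=Y^{-1/2}$. Let $X_\theta$ count the members of $\mathcal D_0\cap\mathcal D(B)$ that contain $\theta$. Sorting the data subsets by the number of workers they share with $\omega$, we get
$$\mathbb E[X_\theta\mid\omega\in\mathcal D(B)]\le\pi^rO(Y^{r-1})+\pi^{r-1}D(\theta,\omega)+\sum_{i=2}^r\pi^{r-i}O(Y^{r-i}).$$
The right side is at most $\pi^{r-1}\bigl(D(\theta,\omega)+c_0Y^{r-3/2}\bigr)$ for some $c_0=O(1)$. Moreover,
$$\Pr[X_\theta>0]=\sum_{\omega\in\mathcal D_0:\ \omega\ni\theta}\pi^r\,\mathbb E[1/X_\theta\mid\omega\in\mathcal D(B)].$$
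By (13), $\sum_\theta\Pr[X_\theta>0]\le rK\,\mathbb E|B|\le rK^2\pi N'$. Jensen's inequality now yields
$$\sum_\theta\ \sum_{\omega\in\mathcal D_0:\ \omega\ni\theta}\frac1{D(\theta,\omega)+c_0Y^{r-3/2}}\le rK^2N'. \tag{14}$$

*Step 3: Matching workers to cells.* Call $w$ *heavy* for $\theta$ if $\deg(\theta,w)\ge Y^{r-5/4}$. Call $\omega\in\mathcal D_0$ *regular* if each of its cells has a heavy worker in $\Gamma'(\omega)$, and no worker is heavy for two of its cells.

A pair $(\theta,\omega)$ violating the first condition has denominator $O(Y^{r-5/4})$ in (14). So there are $O(Y^{r-1/4})$ such pairs. Since $\sum_\theta\deg(\theta,w)=O(Y^{r-1})$, each worker is heavy for $O(Y^{1/4})$ cells. Thus $O(Y^{3/2})$ pairs of cells share a heavy worker, and $O(Y^{r-1/2})$ data subsets violate the second condition. In total, $O(Y^{r-1/4})$ members of $\mathcal D_0$ are not regular.

A regular $\omega$ has $r$ cells and $r$ workers, so each of its cells $\theta$ has exactly one heavy worker $w\in\Gamma'(\omega)$. For large $Y$, the corresponding denominator in (14) is at most $(r+1)\deg(\theta,w)$.

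Let $\mathcal L(\theta)$ be the set of workers $w$ that are heavy for $\theta$ and for which at least half of the data subsets counted by $\deg(\theta,w)$ are regular. Each $w\in\mathcal L(\theta)$ accounts for terms of (14) with sum at least $1/(2r+2)$, and no term is used twice. Hence
$$\sum_\theta|\mathcal L(\theta)|\le2r(r+1)K^2N'. \tag{15}$$

If $w$ is heavy for $\theta$ but $w\notin\mathcal L(\theta)$, then $\deg(\theta,w)$ counts fewer regular data subsets than irregular ones. Each irregular data subset is counted for at most $r^2$ pairs $(\theta,w)$, so only $O(Y^{r-1/4})$ regular data subsets involve such a pair. Therefore all but $O(Y^{r-1/4})$ data subsets satisfy
$$\Gamma'(\omega)\subseteq\bigcup_{\theta\in\omega}\mathcal L(\theta). \tag{16}$$

*Step 4: Extracting a cover of $\mathcal H$.* Choose $y(j)\in[Y]$ uniformly and independently for $j\in J$. For $\sigma\in S$, let $\omega_\sigma$ be the data subset whose cells are $(j,y(j))$, $j\in\Gamma(\sigma)$. It is uniform on $\{\sigma\}\times[Y]^r$. Hence, with probability $1-O(Y^{-1/4})$, every $\omega_\sigma$ satisfies (16). By (15) and Markov's inequality, with probability at least $1/2$,
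$$\sum_{j\in J}|\mathcal L(j,y(j))|\le4r(r+1)K^2N .$$
For large $Y$, fix a choice with both properties.

Let $W_j$ be the projection of $\sum_{w\in\mathcal L(j,y(j))}W'_w$ to the first $l$ outputs. By (16), the spaces $W_j$ form a $k$-cover of $\mathcal H$. By (12),
$$\sum_{j\in J}\dim W_j\le4r(r+1)K^3Nk<kN/\delta .$$
This contradicts Lemma II.3. ∎

Theorem VI.1 compares schemes at equal computation cost, and it makes no claim about linear schemes with a larger one. It shows that for general demand matrices, linear schemes do not achieve the optimal trade-off between computation and communication, even up to a constant factor in communication.
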